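\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Mrel}{\mathbb M^{\mathrm{rel}}_P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Uniform Convergence and Bubbling of Shortest GKZ Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q15, 14M25, 14L24, 52B20}

\begin{abstract}
The shortest GKZ vectors of a lattice polytope describe the maximal
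Chow-destabilizers of its toric variety. For Delzant polytopes, Li, Sheng
and Yao proved that after rescaling they converge in $L^2$ to
Sz\'ekelyhidi's optimal test function. We show that the convergence is
uniform up to the boundary, and holds in $C^{0,\alpha}$ for all $\alpha<1$.
For an arbitrary lattice polytope we prove locally uniform convergence
away from the faces of codimension two, and we find the bubbles along these
faces explicitly, with a sharp $L^2$ error $O(k^{-1/2})$. Convergence in
$L^2$ holds if and only if the variety has multiplicity at most six along
every torus orbit of codimension two.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We compare two variational problems. Let $P\subset\R^n$, $n\ge2$, be a
full-dimensional lattice polytope, and put $P_k=P\cap k^{-1}\Z^n$. On the
space $\cC(P)$ of continuous convex functions on $P$, consider
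\begin{align*}
\Psi(\eta)&=\frac12\int_P\eta^2\dd x+\int_{\partial P}\eta\dd\sigma,\\
\Psi_k(\eta)&=\frac1{2k^n}\sum_{u\in P_k}\eta(u)^2
 +\frac2{k^{n-1}}\Big(\sum_{u\in P_k}\eta(u)-k^n\int_P\eta\dd x\Big),
\end{align*}
where $\mathrm d\sigma$ is the lattice-normalized measure on the facets.
One has $\Psi_k(\eta)\to\Psi(\eta)$ for each fixed $\eta$. The question is
whether the minimizers converge too, and what happens to them at the
boundary.

\subsection*{Maximal destabilizers}
Both problems come from the polarized toric variety $(X,L)$ of $P$. The
minimizer of $\Psi$ is $-\Theta_P$, where $\Theta_P$ is Sz\'ekelyhidi's
optimal test function \cite{Sz}; it represents the maximal destabilizer for
K-stability. Li, Sheng and Yao \cite[\S5.1]{LSY} showed that the unique
minimizer of $\Psi_k$ is
\[
\psi_k=2\,\mathrm{vol}(P)\,k^{n+1}\sigma_k^\vee-2k .
\]
Here $\sigma_k\colon P_k\to\R$ is the \emph{shortest GKZ vector}, the point
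of the secondary polytope of $P_k$ nearest to the origin, and $\vee$ denotes
the convex envelope. This vector represents the maximal Chow-destabilizer of
$(X,kL)$. Write
\[
\Mrel(\eta)=\int_{\partial P}\eta\dd\sigma-\int_P\eta\,\ell_P\dd x
\]
for the relative Donaldson--Futaki invariant, where the affine function
$\ell_P$ is chosen so that $\Mrel$ vanishes on affine functions. The main
theorem of \cite{LSY} carries out Yao's quantization program \cite{Yao} for
toric manifolds.

\begin{thm}[{\cite[Theorem 4]{LSY}}]\label{thm:LSY}
(1) If $P$ is Delzant, then $\psi_k\to-\Theta_P$ in $L^2(P)$ and locally
uniformly in $\mathrm{int}P$. Also $\min\Psi_k\to\min\Psi$ and
$\Mrel(\psi_k)\to-\|\Theta_P-\ell_P\|_{L^2}^2$.

(2) For any $P$, uniform convergence $\psi_k\to-\Theta_P$ on $P$ is
equivalent to the precompactness of $\{\psi_k\}$ in $C^0(P)$.
\end{thm}

This leaves two questions. Is $\{\psi_k\}$ precompact when $X$ is smooth?
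What is the limit when $X$ is singular? We answer both.

\subsection*{Convergence up to the boundary}

\begin{thm}[Uniform convergence, \S\ref{sec:uniform}]\label{thm:uniform}
Let $P$ be a Delzant lattice polytope. There is a constant $C=C(P)$ such
that for all large $k$,
\[
\Lip(\psi_k)\le e^{C\sqrt{\log k}},\qquad
\sup_P|\psi_k+\Theta_P|\le k^{-\frac1{n+2}}\,e^{C\sqrt{\log k}} .
\]
Hence $\psi_k\to-\Theta_P$ uniformly on $P$, and in $C^{0,\alpha}(P)$ for
every $\alpha<1$.
\end{thm}

To our knowledge even the uniform boundedness of $\psi_k$ was open. It is
the first hypothesis of Yotsutani's localization theorem
\cite[Theorem 1.4]{Yo}, and can now be dropped there.

The difficulty is that a spike at a vertex costs almost no energy, and
cutting it off may create creases whose lattice error outweighs the gain.
So we rearrange steep slopes instead of cutting them. In a vertex chart
this is Blaschke's shaking of the epigraph. Shaking preserves convexity and
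volume and does not decrease the number of lattice points, a fact used in
the geometry of numbers by Freyer and Lucas \cite{FL}. We prove a strict
form of this inequality. We then build one global convex function which
approximates the rearrangements in all charts along a facet.

We do not know whether $\Lip(\psi_k)$ is bounded, and we do not claim that
the exponent $\frac1{n+2}$ is optimal.

\subsection*{Singular toric varieties}
Let $G$ be a face of codimension two, and let $|G|$ be its
lattice-normalized volume ($|G|=1$ if $n=2$). Take an affine map
$\pi_G\colon\R^n\to\R^2$ with $\pi_G(\Z^n)=\Z^2$ and $\pi_G(G)=0$, and let
$C_G$ be the cone generated by $\pi_G(P)$. List in order the lattice points
\[
u_0,u_1,\dots,u_{\mu_G}
\]
on the bounded edges of $\conv(C_G\cap\Z^2\setminus\{0\})$. The integer
$\mu_G$ is the multiplicity of $X$ along the orbit of $G$, see
\cite[Chapter 5]{GKZ}. Let $b_G\colon C_G\to[0,1]$ equal $1$ at the origin,
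vanish on this convex hull, and be affine on each triangle
$\conv(0,u_i,u_{i+1})$. We define the \emph{bubble}
\[
\beta_k=\frac k3\sum_G(\mu_G-6)_+\,b_{G,k},\qquad
b_{G,k}(x)=b_G\big(k\pi_G(x)\big).
\]
It has height $O(k)$ and is supported within distance $O(1/k)$ of the faces
with $\mu_G\ge7$. Let $P^*$ be $P$ with all faces of codimension two
removed.

\begin{thm}[General lattice polytopes, \S\ref{sec:general}]
\label{thm:general}
Let $P$ be any lattice polytope.

(1) We have $\|\psi_k+\Theta_P-\beta_k\|_{L^2(P)}=O(k^{-1/2})$ and
\[
\min\Psi_k=\min\Psi-\frac1{18}\sum_G(\mu_G-6)_+^2\,|G|+O(k^{-1}).
\]

(2) $\psi_k\to-\Theta_P$ uniformly on compact subsets of $P^*$, and in
$L^p(P)$ for $1\le p<2$.

(3) We have
\begin{align*}
\lim_k\|\psi_k+\Theta_P\|_{L^2}^2&=\frac1{108}\sum_G\mu_G(\mu_G-6)_+^2\,|G|,\\
\lim_k\Mrel(\psi_k)&=-\|\Theta_P-\ell_P\|_{L^2}^2
 +\frac13\sum_G(\mu_G-6)_+\,|G| .
\end{align*}
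\end{thm}

\begin{cor}[The exact range of Theorem \ref{thm:LSY} (1)]
The locally uniform convergence in Theorem \ref{thm:LSY} (1) holds for every
lattice polytope. Each of its other three conclusions holds if and only if
$\mu_G\le6$ for all faces $G$ of codimension two.
\end{cor}

The rate $k^{-1/2}$ cannot be improved in general, and one isolated singular
point can destroy uniform convergence; see Example \ref{ex:sharp}.

The number six is Mumford's bound for the multiplicity of a point on an
asymptotically Chow-semistable surface \cite[\S3]{Mu}; see \cite{MS} for the
local theory. In \cite[\S5.5]{LSY} a function of the type $b_{G,k}$ is used
to show that the key estimate of that paper fails for some singular
polygons. Jackson and Swinarski \cite{JS} study maximal Chow-destabilizers
of singular toric curves. Our proof of Theorem \ref{thm:general} extends the
patching of local interpolations in \cite{LY} and \cite[\S5.2]{LSY}. It also
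uses the Legendre truncation of Li, Lian and Sheng \cite{LLS}, see
\cite[\S4.2]{LSY}.

\subsection*{Organization}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:general} proves a
coercivity estimate for $\Psi_k$ and deduces Theorem \ref{thm:general}.
Section \ref{sec:uniform} proves Theorem \ref{thm:uniform}. The rearrangement
inequality in one variable is in the appendix.

\section{Interpolation of convex functions}\label{sec:prelim}

\subsection{Notation and known facts}
Throughout, $k$ is large. The letters $C,c$ denote positive constants which
depend only on $P$ and may change from line to line. We put
$\psi=-\Theta_P$. Apart from the fact that $\psi_k$ is the unique minimizer
of $\Psi_k$, we use the following results of \cite{Sz} and
\cite[Theorem 1, \S4]{LSY}. For every lattice polytope, $\psi$ is a Lipschitz
convex function which minimizes $\Psi$, and
\begin{equation}\label{eq:VI}
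\int_{\partial P}\eta\dd\sigma+\int_P\psi\eta\dd x\ge0
\quad\text{for }\eta\in\cC(P),\quad\text{with equality for }\eta=\psi .
\end{equation}

For a facet $F$, let $l_F\ge0$ be the lattice distance to its hyperplane. If
a set $\mathcal F$ of facets has intersection $E$, then on $P$
\begin{equation}\label{eq:hoffman}
\dist(x,E)\le C\sum_{F\in\mathcal F}l_F(x)\ \text{ if }E\ne\emptyset,\qquad
\sum_{F\in\mathcal F}l_F(x)\ge1\ \text{ if }E=\emptyset .
\end{equation}
Indeed, both inequalities hold at the vertices and extend by convexity.

\subsection{The Jensen gap}
A \emph{coefficient field} writes each point $x$, in a Borel way, as a convex
combination $x=\sum_u\lambda_u(x)u$ of lattice points. It defines an operator
$I\eta=\sum_u\eta(u)\lambda_u$, and $I\eta\ge\eta$ when $\eta$ is convex. If
$x$ lies in a face of the domain, so does every $u$ with $\lambda_u(x)>0$.
The next lemma is a form of the telescoping argument in
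\cite[Appendix A]{LSY}.

\begin{lem}\label{lem:gap}
Let $g$ be convex and $\Lambda$-Lipschitz on a convex set, and let $B$ be a
measurable subset of diameter at most $R$. Suppose that the field at each
$x\in B$ uses only points of the convex set within distance $s$ of $x$. Then
\[
\int_B(Ig-g)\le C_n\Lambda s^2R^{n-1}.
\]
\end{lem}

\begin{proof}
Extend $g$ to a convex $\Lambda$-Lipschitz function on $\R^n$, and put
$\delta_y(x)=g(x+y)+g(x-y)-2g(x)\ge0$. If $q$ is a subgradient at $x$, then
$g(u)-g(x)-q\cdot(u-x)\le\delta_{u-x}(x)$. Since $\delta_y(x)$ is convex in
$y$, we get $Ig-g\le\sum_{y\in\{\pm s\}^n}\delta_y$ on $B$. The integral of
$\delta_y$ over a line parallel to $y$ is at most $2\Lambda|y|^2$. Now
integrate over the lines which meet $B$.
\end{proof}

\section{Convergence for general lattice polytopes}\label{sec:general}

Let $P^{(j)}$ be the union of the faces of codimension at least $j$, and let
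$\partial_k=P_k\cap\partial P\setminus P^{(2)}$. Put
\[
\rho(x)=\dist(x,P^{(3)}),\qquad r(x)=1+k\rho(x),
\]
with $\rho\equiv1$ if $n=2$. By \eqref{eq:hoffman}, for $t\ge1$ and
$j=0,1,2$,
\begin{equation}\label{eq:count}
\#\{u\in P_k: r(u)\le t,\ \dist(u,P^{(j)})\le C/k\}\le C'k^{n-3}t^{3-j}.
\end{equation}

\subsection{A coefficient field with the right weights}
We use three local models on the lattice $k^{-1}\Z^n$. In each of them, the
\emph{weight} of a lattice point $u$ is $k^n\int\lambda_u$.

On $\R^n$ and on a half-space $\{l_F\ge0\}$ we use multilinear interpolation
in adapted lattice coordinates. The weight is $1$ in the interior and
$\frac12$ on the boundary.

The third model is the wedge $\pi_G^{-1}(C_G)\cong\R^{n-2}\times C_G$, where
we fix a splitting of the lattice. The triangle $\conv(0,u_i,u_{i+1})$ has
no lattice points except its vertices, so $u_i,u_{i+1}$ is a basis of
$\Z^2$. Triangulate the cone spanned by this basis with the lattice lines
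parallel to $u_i$, $u_{i+1}$ and $u_i-u_{i+1}$. In the resulting
triangulation of $C_G$, an interior lattice point lies in $6$ triangles, a
nonzero boundary lattice point in $3$, and the origin in $\mu_G$. We
interpolate affinely on the triangles and multilinearly in $\R^{n-2}$, and
scale by $1/k$. Each triangle contributes $\frac16$ to the weight of each of
its vertices. The rays through $u_1,\dots,u_{\mu_G-1}$, times $\R^{n-2}$, are
called the \emph{inner walls}.

In all three models, $\lambda_u$ is symmetric about $u$ unless $u$ lies on
the boundary or on an inner wall. The weights agree with the function
\[
w_0(u)=\begin{cases}1/2,&u\in\partial_k,\\
\mu_G/6,&u\in G^\circ\ (\text{the relative interior of }G),\\
1,&\text{otherwise}.\end{cases}
\]

The function $b_G$ is convex. Indeed, it is the maximum of $0$ and the
functions $1-l$, where $l$ is a linear form equal to $1$ on one of the
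bounded edges. On $P_k$, the function $b_{G,k}$ is the indicator of $G$. The
wedge model of $G$ reproduces $b_{G,k}$ exactly.

\begin{prop}\label{prop:field}
There is a coefficient field on $(P,P_k)$, with weights
$w(u)=k^n\int_P\lambda_u$, which has the following properties.

(a) $\lambda_u(x)=0$ if $|x-u|>C/k$. In particular $w\le C$.

(b) $Ib_{G,k}=b_{G,k}$ on $\{r\ge C\}$ for every $G$.

(c) $|w-w_0|\le\omega+\omega'$, where $\omega,\omega'\ge0$, $\omega'$
vanishes on $P^{(2)}$, and
\[
\sum_{P_k}\omega\le Ck^{n-2},\qquad\sum_{P_k}\omega^2\le Ck^{n-3},\qquad
\sum_{P_k}\omega'\phi\le C\sum_{\partial_k}\frac\phi r
\quad\text{for }0\le\phi\in\cC(P).
\]
\end{prop}

\begin{proof}
\textbf{Step 1}. Construction.

First we need a rough field satisfying (a). Triangulate $P$ by lattice
simplices. If $x=\sum t_ip_i$ lies in a simplex $\Delta$ with vertices $p_i$,
then
\[
kx\in\sum\lfloor kt_i\rfloor p_i+s\Delta\subset k\Delta,\qquad
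s=k-\sum\lfloor kt_i\rfloor\le n .
\]
We take barycentric coordinates in this small simplex.

Three distinct facets intersect inside $P^{(3)}$. By \eqref{eq:hoffman},
there is $c_0\in(0,\frac12)$ such that each ball $B(x,c_0\rho(x))$, $x\in P$,
meets at most two facet hyperplanes. If it meets two, the two facets intersect
in a face of codimension two.

Fix a small $\varepsilon>0$ and then a large $r_0$. The Whitney construction
gives balls $B_j=B(x_j,\varepsilon\rho(x_j))$ with bounded overlap, where
$x_j\in P$ and $r(x_j)\ge r_0$. It also gives smooth functions $\zeta_j\ge0$,
supported in $B_j$, such that
\[
\sum\zeta_j\le1,\qquad\sum\zeta_j=1\text{ on }P\cap\{r\ge r_0\},\qquad
|\nabla^i\zeta_j|\le C\rho(x_j)^{-i}\quad(i=1,2).
\]
In $2B_j$ the polytope coincides with the model determined by the facet
hyperplanes which meet $2B_j$. Call its field $\lambda^j$. As $r_0$ is large,
$\lambda^j(x)$ uses only points of $P_k\cap2B_j$ when $x\in P\cap B_j$.
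Define
\[
\lambda=\sum_j\zeta_j\lambda^j+\Big(1-\sum_j\zeta_j\Big)\lambda^{\rm rough}.
\]
Then (a) holds. Suppose that $r(x)$ is large and that $b_{G,k}$ is nonzero
somewhere within $C/k$ of $x$. Then every $B_j$ containing $x$ carries the
wedge model of $G$. This proves (b).

\textbf{Step 2}. The weights.

If $r(u)$ is large, the rough field does not contribute to $w(u)$. Expand each
$\zeta_j$ at $u$ to first order. The constant terms give $w_0(u)$, and the
remainders give $O(r^{-2})$. The linear terms give $O(r^{-1})$. They vanish by
symmetry unless $u$ belongs to the set $W$ of lattice points which lie on
$\partial P$, or in some $2B_j$ on an inner wall of its model. So
\[
|w-w_0|\le Cr^{-2}+Cr^{-1}1_W .
\]
This is also true where $r$ is bounded. Let $N=\{\dist(\cdot,P^{(2)})\le C/k\}$
with $C$ large, and set
\[
\omega=Cr^{-2}+Cr^{-1}1_N,\qquad\omega'=Cr^{-1}1_{W\setminus N}.
\]
The two bounds for $\omega$ follow from \eqref{eq:count} by dyadic summation.

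Consider a point $u\in2B_j\setminus N$ on an inner wall. Its image
$k\pi_G(u)$ lies on a segment $[tu_0,tu_{\mu_G}]$, and $t\ge1$ because
$u\notin N$. So $u$ is a convex combination of the four lattice points with the
same $\R^{n-2}$-coordinate and with images
\[
\lfloor t\rfloor u_0,\quad\lceil t\rceil u_0,\quad
\lfloor t\rfloor u_{\mu_G},\quad\lceil t\rceil u_{\mu_G}.
\]
These points are within $C\varepsilon\rho(x_j)$ of $x_j$, where $C$ does not
depend on $\varepsilon$. For small $\varepsilon$ they therefore belong to
$\partial_k$, and their values of $r$ are comparable to $r(u)$. Each point of
$\partial_k$ arises from boundedly many $u$. Since $\phi(u)$ is at most the
sum of the four values of $\phi$, the last bound follows.
\end{proof}

\subsection{The energy of the model}
Put $\langle\eta,\xi\rangle_k=k^{-n}\sum_{P_k}\eta\xi$ and
$\|\eta\|_k^2=\langle\eta,\eta\rangle_k$. With the field above,
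\begin{equation}\label{eq:split}
\Psi_k(\eta)=\tfrac12\|\eta\|_k^2+S_k(\eta)+R_k(\eta)+E_k(\eta)+J_k(\eta),
\end{equation}
where the four linear functionals are
\begin{align*}
S_k(\eta)&=k^{1-n}\sum_{\partial_k}\eta,&
R_k(\eta)&=\frac{k^{1-n}}3\sum_G(6-\mu_G)\sum_{P_k\cap G^\circ}\eta,\\
E_k(\eta)&=2k^{1-n}\sum_{P_k}(w_0-w)\eta,&
J_k(\eta)&=2k\int_P(I\eta-\eta).
\end{align*}
Note that $J_k\ge0$ on $\cC(P)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
k^{1-n}\sum_Y|\xi|\le Ck^{1-j/2}\|\xi\|_k\qquad
\text{if }Y\subset P_k,\ \#Y\le Ck^{n-j}.
\end{equation}
In particular $|R_k(\xi)|\le C\|\xi\|_k$. Suppose that $0\le\phi\in\cC(P)$ and
that $|\xi|\le\phi$ on $P_k\setminus P^{(2)}$. Then
Proposition \ref{prop:field} (c) and \eqref{eq:count} give
\begin{equation}\label{eq:E}
|E_k(\xi)|\le Ck^{-1/2}\|\xi\|_k+CS_k(\phi/r),\qquad S_k(1/r)\le C/k .
\end{equation}

Our model for the minimizer is the convex function $\xi_k=\psi+\beta_k$.

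\begin{lem}\label{lem:model}
We have $0\le I\xi_k-\xi_k\le Ck^{-1}+Ck1_{\{r\le C\}}$ and
$J_k(\xi_k)\le C/k$. Moreover,
\[
\Psi_k(\xi_k)=\Psi(\psi)-\frac1{18}\sum_G(\mu_G-6)_+^2|G|+O(k^{-1}).
\]
\end{lem}

\begin{proof}
The pointwise bound follows from Proposition \ref{prop:field} (a), (b).
Lemma \ref{lem:gap} gives $J_k(\psi)\le C/k$. Also $J_k(\beta_k)\le C/k$,
because $\{r\le C\}$ has volume $O(k^{-3})$.

Since $\sum|w-w_0|\le Ck^{n-2}$, both $R_k(\psi)$ and $E_k(\psi)$ are
$O(1/k)$. Riemann sums of Lipschitz functions have error $O(1/k)$, so
$\Psi_k(\psi)=\Psi(\psi)+O(1/k)$.

Integration over the triangles $\conv(0,u_i,u_{i+1})$ gives, with relative
errors $O(1/k)$,
\begin{equation}\label{eq:b}
\int_Pb_{G,k}\sim\frac{\mu_G|G|}{6k^2},\qquad
\int_Pb_{G,k}^2\sim\frac{\mu_G|G|}{12k^2},\qquad
\int_{\partial P}b_{G,k}\dd\sigma\sim\frac{|G|}k .
\end{equation}
With the same relative error, $\#(P_k\cap G)\sim|G|k^{n-2}$. The supports of
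different $b_{G,k}$ meet only inside $\{r\le C\}$. Thus, writing
$t_G=\frac13(\mu_G-6)_+$,
\[
\Psi_k(\beta_k)=\sum_G\Big(\frac{t_G^2}2+2t_G\Big(1-\frac{\mu_G}6\Big)\Big)|G|
+O(k^{-1})=-\frac12\sum_Gt_G^2|G|+O(k^{-1}).
\]
Finally, $\Psi_k(\xi_k)=\Psi_k(\psi)+\Psi_k(\beta_k)+\langle\psi,\beta_k\rangle_k$,
and the last term is $O(1/k)$.
\end{proof}

\subsection{Coercivity}
Fix a point $x_0\in\mathrm{int}P$. We state the main estimate for every
function which does at least as well as the model. This generality is needed
in \S\ref{sec:uniform}.

\begin{prop}\label{prop:coercive}
Let $\eta\in\cC(P)$ satisfy $\Psi_k(\eta)\le\Psi_k(\xi_k)$, and put
$D=\eta-\xi_k$. Then
\[
\eta\ge-C,\qquad\Psi_k(\eta)\ge\Psi_k(\xi_k)-C/k,\qquad
\|D\|_k+\|D\|_{L^2}\le Ck^{-1/2}.
\]
Moreover $\eta=g+v$, where $\sup|g|+\Lip(g)\le C$, the function $v\ge0$ is
nondecreasing along rays from $x_0$, and $S_k(v)+\langle v,1\rangle_k\le C/k$.
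\end{prop}

\begin{proof}
\textbf{Step 1}. Rough bounds.

We have $\int_P\eta_+\le\int_PI(\eta_+)\le C\|\eta\|_k$. By the sub-mean value
inequality, $\eta\le C\|\eta\|_k$ on a fixed ball $B_0$ about $x_0$. Let $x_1$
be a minimum point of $\eta$. The ball $\frac12(x_1+B_0)$ contains at least
$ck^n$ points of $P_k$, and there $2\eta\le\min\eta+C\|\eta\|_k$. Hence
$\min\eta\ge-C\|\eta\|_k$.

Put $\phi=\eta+C\|\eta\|_k\ge0$. In \eqref{eq:E}, split $S_k(\phi/r)$ according
to whether $r$ exceeds a large constant, and use \eqref{eq:CS} where it does
not. This gives $|E_k(\phi)|\le\frac12S_k(\phi)+C\|\phi\|_k$. The four
functionals in \eqref{eq:split} are bounded on the constant $1$, so
\[
C\ge\Psi_k(\eta)\ge\tfrac12\|\eta\|_k^2+\tfrac12S_k(\phi)-C\|\eta\|_k .
\]
Thus $\|\eta\|_k$, $\int_P|\eta|$ and $S_k(\phi)$ are bounded, and
$\eta\ge-C$. Increase $\phi$ by a constant so that $\phi\ge|\eta-\psi|$. With
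\eqref{eq:CS} for the points of $P^{(2)}$, we obtain
\begin{equation}\label{eq:bdry}
\sum_{P_k\cap\partial P}\phi\le Ck^{n-1}.
\end{equation}

\textbf{Step 2}. Legendre truncation.

For a large constant $h$, put
\[
g(x)=\inf_{0<t\le1}\frac{\eta(x_0+t(x-x_0))+h}t-h,\qquad v=\eta-g\ge0 .
\]
The quotient is jointly convex in $(x,1/t)$, so $g$ is convex. As a function
of $t$ the quotient first decreases and then increases. So on each ray from
$x_0$, the function $g$ equals $\eta$ up to some point and is affine beyond
it. Hence $v$ is nondecreasing on rays.

The function $(g(x_0+t(x-x_0))+h)/t$ is nonincreasing in $t$. Therefore an
affine function supporting $g$ at an interior point is at least $-h$ at $x_0$.
It is at most $C$ on $B_0$. This gives $\sup|g|+\Lip(g)\le Ch$.

Let $\delta>0$ be small. On $x_0+(1-\delta)(P-x_0)$, both $\eta$ and its
gradient are bounded in terms of $\delta$. We choose $h=h(\delta)$ so large
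that $v=0$ on this set. We claim that
\begin{equation}\label{eq:claim}
\langle v,1\rangle_k\le C\delta S_k(v)+C_\delta/k ,
\end{equation}
with $C$ independent of $\delta$. Let $Z$ be the set of points of $\partial P$
within $C/k$ of $P^{(2)}$, with $C$ large. On $\partial P\setminus Z$ we have
\begin{equation}\label{eq:vI}
v\le I\eta-g\le Iv+C_\delta/k,
\end{equation}
and there $Iv$ involves only points of $\partial_k$.

For $u\in P_k$ with $v(u)>0$, let $u'\in\partial P$ be its radial projection,
so that $v(u)\le v(u')$. At most $C\delta k$ such points $u$ have $u'$ within
$C/k$ of a given point. By \eqref{eq:vI}, the contribution of all $u$ with
$u'\notin Z$ obeys the bound \eqref{eq:claim}.

The remaining points lie in boundedly many slabs of width $C/k$, around the
hyperplanes spanned by $x_0$ and the faces $G$. Let $u^\pm$ be the ends of the
chord of $P$ through $u$ normal to the slab. Then
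$v(u)\le\phi(u)+C_\delta\le I\phi(u^+)+I\phi(u^-)+C_\delta$. Each boundary
lattice point occurs here boundedly often. So \eqref{eq:bdry} completes the
proof of \eqref{eq:claim}.

Now fix $\delta$ with $C\delta\sup|\psi|\le\frac14$. By \eqref{eq:VI} and the
Lipschitz bounds,
\[
\langle\psi,g\rangle_k+S_k(g)\ge-C/k,\qquad
\langle\psi,\xi_k\rangle_k+S_k(\xi_k)=O(1/k).
\]
In the second formula we used that $\beta_k=0$ on $P_k\setminus P^{(2)}$.
Together with \eqref{eq:claim}, these give
\begin{equation}\label{eq:first}
\langle\psi,D\rangle_k+S_k(D)\ge\tfrac34S_k(v)-C/k .
\end{equation}

\textbf{Step 3}. Comparison of energies.

By \eqref{eq:split}, the difference $\Psi_k(\eta)-\Psi_k(\xi_k)$ equals
\[
\tfrac12\|D\|_k^2+\big[\langle\psi,D\rangle_k+S_k(D)\big]
+\big[\langle\beta_k,D\rangle_k+R_k(D)\big]+E_k(D)+J_k(\eta)-J_k(\xi_k).
\]
The height of the bubble is chosen so that the faces with $\mu_G>6$ cancel in
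the second bracket. That bracket equals
\[
\frac{k^{1-n}}3\sum_{\mu_G<6}(6-\mu_G)\sum_{P_k\cap G^\circ}(\eta-\psi)
+k^{-n}\sum_{P_k\cap P^{(3)}}\beta_kD\ \ge\ -\frac Ck-Ck^{-1/2}\|D\|_k,
\]
by $\eta\ge-C$ and \eqref{eq:CS}. We have $|D|\le\phi\le v+C$ and
$v\le|D|+C$ on $P_k\setminus P^{(2)}$. Splitting $S_k(v/r)$ as in Step 1, we
get from \eqref{eq:E}
\[
|E_k(D)|\le\tfrac14S_k(v)+Ck^{-1/2}\|D\|_k+C/k .
\]
Adding \eqref{eq:first} and using Lemma \ref{lem:model}, we arrive at
\[
0\ge\Psi_k(\eta)-\Psi_k(\xi_k)\ge
\tfrac14\|D\|_k^2+\tfrac12S_k(v)+J_k(\eta)-C/k .
\]
With \eqref{eq:claim}, this proves everything except the bound for
$\|D\|_{L^2}$.

\textbf{Step 4}. The $L^2$ norm.

Let $\gamma=I\eta-\eta\ge0$, so that
\begin{equation}\label{eq:D}
D=ID+(I\xi_k-\xi_k)-\gamma .
\end{equation}
By Jensen's inequality, $\|ID\|_{L^2}\le C\|D\|_k$. By Lemma \ref{lem:model},
the middle term has norm $O(k^{-1/2})$. Step 3 gives
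$\int_P\gamma\le Ck^{-2}$, while $\gamma\le I\eta+C\le ID+Ck$. Hence
$\|\gamma\|_{L^2}^2\le\|\gamma\|_{L^2}\|ID\|_{L^2}+C/k$, and
$\|\gamma\|_{L^2}\le Ck^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Apply Proposition \ref{prop:coercive} to $\eta=\psi_k$, and write
$D_k,g_k,v_k$ for the resulting functions. Part (1) follows from
Lemma \ref{lem:model}.

(2) Since $\|\beta_k\|_{L^p}\le Ck^{1-2/p}$, we have convergence in $L^p$ for
$p<2$. Convexity then gives locally uniform convergence in $\mathrm{int}P$.
Next,
\[
\langle|g_k-\psi|,1\rangle_k\le\langle v_k+|D_k|+\beta_k,1\rangle_k\to0 .
\]
The functions $g_k$ are uniformly Lipschitz, so $g_k\to\psi$ uniformly on $P$.

Let $x$ lie in a fixed compact subset of the relative interior of a facet $F$,
and suppose that $v_k(x)\ge\varepsilon$ for a fixed $\varepsilon\in(0,1)$. By
convexity, $\psi_k\ge\psi_k(x)$ on one side of a hyperplane of $F$ through
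$x$. So $v_k\ge\varepsilon/2$ on a half-ball in $F$ whose radius does not
depend on $k$. For large $k$ this contradicts $S_k(v_k)\le C/k$. Thus
$v_k\to0$ uniformly on such compact sets. Since $v_k$ is nondecreasing on rays,
the same holds on the cones over them. This proves (2).

(3) The first limit follows from (1) and \eqref{eq:b}. By \eqref{eq:VI},
$\Mrel(\psi)=-\|\Theta_P-\ell_P\|_{L^2}^2$. So by \eqref{eq:b},
$\Mrel(\xi_k)$ has the stated limit, and it remains to show that
$\int_{\partial P}D_k\dd\sigma\to0$.

We may assume that $\beta_k=0$ on $\partial P\setminus Z$. There
$D_k=(g_k-\psi)+v_k$, and its integral tends to zero by \eqref{eq:vI}. On $Z$,
use \eqref{eq:D}, \eqref{eq:CS} with $j=2$, and Lemma \ref{lem:model}. They give
\[
\int_ZD_k\dd\sigma\le C\|D_k\|_k+C/k\to0 .
\]
For the lower bound put $x_t=x+t(x_0-x)$. Since $\psi_k$ is convex and $\xi_k$
is $Ck^2$-Lipschitz,
\[
D_k(x)\ge-2|D_k(x_t)|-|D_k(x_{2t})|-Ck^2t .
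\]
Average over $0\le t\le\varepsilon/k$ and integrate over $Z$. We have
$\sigma(Z)\le C/k$, and the points $x_t,x_{2t}$ fill a set of volume
$O(\varepsilon k^{-2})$. By the Cauchy--Schwarz inequality,
\[
\int_ZD_k\dd\sigma\ge-C\varepsilon^{-1/2}\|D_k\|_{L^2}-C\varepsilon .
\]
Let $k\to\infty$ and then $\varepsilon\to0$.\qed

\begin{example}[Sharpness]\label{ex:sharp}
Let $P=\conv\{0,(1,0,0),(1,5,0),(1,0,5)\}$. The variety is singular only at
the point given by the vertex $0$, so $\beta_k=0$. The function
$\phi=(1-kx_1)_+$ vanishes on $P_k\setminus\{0\}$, and
$k^3\int_P\phi=\frac{25}{24}$. The derivative of $\Psi_k(\psi_k+t\phi)$ at
$t=0$ is nonnegative, which says that $\psi_k(0)\ge k/12$. Now $\psi_k\ge-C$,
and $\psi_k$ is affine on a simplex with vertex $0$ and volume at least
$k^{-3}/6$. Hence $\|\psi_k+\Theta_P\|_{L^2}\ge ck^{-1/2}$.
\end{example}

\section{Uniform convergence for Delzant polytopes}\label{sec:uniform}

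In this section $P$ is Delzant. Then all $\mu_G=1$, and $\xi_k=\psi$.

\subsection{A constrained minimizer}
We have no upper bound for $\psi_k$ yet, so we impose one and remove it at the
end. Fix $A\ge\sup|\psi|+1$ so large that the lower bound in
Proposition \ref{prop:coercive} gives $\eta\ge-A$. Let $\hat\psi_k$ minimize
$\Psi_k$ over $\{\eta\in\cC(P):\eta\le A\}$.

Replacing $\eta$ by $(\eta|_{P_k})^\vee$ keeps the constraint and does not
increase $\Psi_k$. So this is a coercive problem on a closed subset of
$\R^{P_k}$. Thus $\hat\psi_k$ exists and is the convex envelope of its values
on $P_k$. Since $\psi$ is a competitor, Proposition \ref{prop:coercive} gives
\begin{equation}\label{eq:hat}
|\hat\psi_k|\le A,\qquad\|\hat\psi_k-\psi\|_{L^2}\le Ck^{-1/2}.
\end{equation}

We pass to lattice units. Put
\[
K=kP,\qquad f(x)=k\hat\psi_k(x/k),\qquad H=\Lip(f)=\Lip(\hat\psi_k).
\]
Then $|f|\le Ak$. The function $f$ is the maximum of finitely many affine
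\emph{pieces}, each of which equals $f$ on a full-dimensional lattice polytope,
its \emph{cell}. Write $Q(\chi)=\sum_{K\cap\Z^n}\chi-\int_K\chi$. In these
units $\Psi_k$ is a positive multiple of $Q(f)+\frac1{4k^2}\sum f^2$.
Differentiating along the segment from $f$ to $\eta$, we obtain
\begin{equation}\label{eq:min}
Q(f-\eta)\le\frac A{2k}\sum_{K\cap\Z^n}|f-\eta|\qquad
\text{for }\eta\in\cC(K),\ \eta\le Ak .
\end{equation}
Our aim is to bound $H$. We work with levels $h\in[h_0,H]$, where $h_0$ is a
large constant which we enlarge finitely many times.

\subsection{Rearrangement in a chart}
From now on, facets and vertices are those of $K$. Let $z_F$ be the lattice
distance to the facet $F$. For a vertex $p$ put
\[
U_p^j=\{x\in K: z_F(x)>j\tau k\text{ for all }F\not\ni p\},\qquad j=1,2,3,4 .
\]
By \eqref{eq:hoffman}, the sets $U_p^4$ cover $K$ if $\tau$ is small. The
functions $z_F$ with $F\ni p$ are lattice coordinates, in which $U_p^j$ is a
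relatively open convex subset of $\R_{\ge0}^n$. Let $e_{p,F}$ be the coordinate
vectors. Choose $T=\lfloor ck\rfloor$ so that a translation by $4Te_{p,F}$
changes every $z_{F'}$ by less than $\tau k$.

Fix $p\in F$, and write $z=z_F$ and $e=e_{p,F}$. The \emph{column} of $(p,F)$ is
the convex set
\[
\{y+te:\ y\in F\cap U_p^2,\ 0\le t\le T\}.
\]
It contains $U_p^3\cap\{z\le T\}$. By convexity, $\partial_ef(x)\le2Ak/T\le C$
whenever $x+Te\in K$. For $y\in F\cap U_p^2$ put
\begin{gather*}
\varphi_y(t)=f(y+te)+ht\qquad(0\le t\le2T),\\
V_h^p(y)=\varphi_y(0)-\min\varphi_y=\int_0^T\big(-\partial_ef(y+te)-h\big)_+\dd t .
\end{gather*}
Here the last $t$ with $\varphi_y(t)\le\varphi_y(0)$, which we call $d_0(y)$,
is at most $2Ak/h<T$. Also $\varphi_y'\le2h$ and $0\le V_h^p\le2Ak$.

The nondecreasing rearrangement of $\varphi_y$ is given on $[0,T]$ by
\begin{equation}\label{eq:rearr}
\varphi_y^*(t)=\min_{0\le s\le T}\max\{\varphi_y(s),\varphi_y(s+t)\}.
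\end{equation}
It equals $\varphi_y(t)$ for $t\ge d_0(y)$. On the column define
\[
\eta^p(y+te)=\varphi_y^*(t)-ht,\qquad\chi^p=f-\eta^p .
\]
By \eqref{eq:rearr}, $\eta^p$ is convex and $CH$-Lipschitz, and
$|\chi^p|\le V_h^p(y)$. Lemma \ref{lem:1D} in the appendix gives
\begin{equation}\label{eq:gain}
\int_0^T\chi^p(y+te)\dd t=0,\qquad
\sum_{t=0}^T\chi^p(y+te)\ge\frac14V_{7h}^p(y).
\end{equation}
Because the integral vanishes on every line, no lattice error arises in the
$y$ directions. However, the direction $e$ depends on $p$, so the functions
$\eta^p$ need not fit together.

\subsection{A global competitor}
Expand each piece $\ell$ in the coordinates of a vertex where it is maximal:
\[
\ell=\max_K\ell-\sum_{F'}a_{F'}(\ell)z_{F'},\qquad0\le a_{F'}(\ell)\le CH .
\]
Fix a facet $F$ and write $a=a_F$, $z=z_F$. Define
\begin{equation}\label{eq:eta}
\eta=\sup\Big\{\theta\big(\ell_1+(a(\ell_1)-h)z\big)+(1-\theta)\ell_2\ :\
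\theta a(\ell_1)+(1-\theta)a(\ell_2)\le h+C_0\Big\}.
\end{equation}
Here $\theta\in[0,1]$, $\ell_1$ and $\ell_2$ are pieces, and $C_0$ is the
constant in \eqref{eq:slope} below. Put
\[
\chi=f-\eta,\qquad V_h=V_{F,h}=\chi|_F,\qquad d=\frac4hV_{h/4}.
\]
As $z=0$ on $F$, the function $V_h$ is nonincreasing in $h$.

\begin{prop}\label{prop:comp}
The function $\eta$ is convex and $CH$-Lipschitz on $K$, and $\eta\le Ak$. We
have $\chi=0$ where $z\ge2Ak/h$. For each vertex $p\in F$, at the point $y+te$
of its column we have:

(a) $V_{2h}^p(y)\le V_h(y)\le V_h^p(y)$;

(b) $\chi=\chi^p=0$ if $t\ge d(y)$;

(c) $|\chi-\chi^p|\le Cd(y)$ and $|\chi|+|\chi^p|\le Chd(y)\le Ck$.
\end{prop}

\begin{proof}
Every piece satisfies $\ell+a(\ell)z\le\max_K\ell\le Ak$, so $\eta\le Ak$.
Suppose $z(x)\ge2Ak/h$. Then $\ell_1+(a(\ell_1)-h)z\le-Ak$ at $x$, so
$\eta(x)\le f(x)$. A piece $\ell_2$ with $\ell_2(x)=f(x)$ has $a(\ell_2)\le h$,
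and $\theta=0$ gives $\eta(x)\ge f(x)$. In particular the family in
\eqref{eq:eta} is nonempty. Its members are affine and $CH$-Lipschitz.

\textbf{Step 1}. The number $a(\ell)$ is nearly a slope.

Let $\ell$ be a piece, and put $m=\ell+a(\ell)z$ and
$b=\sum_{F'\not\ni p}a_{F'}(\ell)$. Then $|\partial_em|\le Cb$, and
$m\le Ak-b\tau k$ on $U_p^1$. If $b\le2A/\tau$, then
\begin{equation}\label{eq:slope}
|a(\ell)+\partial_e\ell|=|\partial_em|\le C_0 .
\end{equation}
Otherwise $\ell\le m<-Ak\le f$ on $U_p^1$. Thus \eqref{eq:slope} holds for every
piece which touches $f$ in $U_p^1$. In both cases, for $t,t'\in[0,2T]$,
\begin{equation}\label{eq:star}
\ell(y+te)+a(\ell)t\le f(y+t'e)+a(\ell)t'+C_0|t-t'| .
\end{equation}

\textbf{Step 2}. Upper bound.

Write $\varphi=\varphi_y$ and $x=y+te$, and let $0\le s\le T$. Apply
\eqref{eq:star} to $\ell_1$ with $t'=s$, and to $\ell_2$ with $t'=s+t$. At $x$,
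the corresponding member of \eqref{eq:eta} is at most
\[
\theta\big(f(y+se)-ht+C_0t\big)+(1-\theta)f\big(y+(s+t)e\big)+(h+2C_0)s .
\]
Therefore
\begin{equation}\label{eq:upper}
\eta(x)+ht\le\max\{\varphi(s)+C_0t,\ \varphi(s+t)\}+2C_0s .
\end{equation}

\textbf{Step 3}. Lower bound.

Suppose $t\ge d_0(y)$. Take a piece $\ell_2$ which equals $f$ on a short segment
from $x$ in the direction $e$. Then $-\partial_e\ell_2\le h$. By
\eqref{eq:slope} we may take $\theta=0$, and so $\eta(x)\ge f(x)=\eta^p(x)$.

Suppose $0<t<d_0(y)$. There is $s\in[0,d_0(y)-t]$ with
$\varphi(s)=\varphi(s+t)=\varphi^*(t)$. Take pieces $\ell_1$ and $\ell_2$ which
equal $f$ on the line just after $y+se$ and just before $y+(s+t)e$ respectively.
Their slopes $q_i=-\partial_e\ell_i$ satisfy $q_1\ge h\ge q_2$. Choose $\theta$
with $\theta q_1+(1-\theta)q_2=h$. By \eqref{eq:slope}, this choice is allowed
in \eqref{eq:eta}. Since
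\[
\ell_1(x)=f(y+se)+q_1(s-t),\qquad\ell_2(x)=f\big(y+(s+t)e\big)+q_2s,
\]
its value at $x$ is $\varphi^*(t)-ht+\theta(a(\ell_1)-q_1)t$. By continuity we
obtain, on the whole column,
\begin{equation}\label{eq:lower}
\eta\ge\eta^p-C_0t .
\end{equation}

\textbf{Step 4}. Conclusion.

At $t=0$, \eqref{eq:upper} and \eqref{eq:lower} give
$V^p_{h+2C_0}\le V_h\le V_h^p$, and (a) follows. Applied at the level $h/4$, (a)
gives $V^p_{h/2}\le hd/4\le2Ak$. So for $t\ge d(y)$,
\[
\varphi(t)\ge\varphi(0)+\tfrac12ht-\tfrac14hd(y)\ge\varphi(0)+\tfrac14ht .
\]
Hence $d_0\le d$. For such $t$, \eqref{eq:upper} with $s=0$ gives $\eta\le f$,
and Step 3 gives $\eta\ge f$. This proves (b).

For $t\le d(y)$, use \eqref{eq:lower}, and \eqref{eq:upper} with a minimizer
$s\le d_0(y)$ of \eqref{eq:rearr}. We get $|\eta-\eta^p|\le3C_0d$. Finally
$|\chi^p|\le V_h^p\le hd/4$, which proves (c).
\end{proof}

\subsection{Steep cells and lattice sums}
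We measure the steep part of $f$ by the nonincreasing function
\[
\Omega(h)=\sum_F\ \sum_{y\in F\cap\Z^n}V_{F,h}(y),\qquad0\le\Omega(h)\le Ck^n .
\]

\begin{lem}\label{lem:cells}
We have $H\le Ck$. There is a constant $C_1\ge1$ such that for $h_0\le h\le H$,
\[
\int_FV_{F,h}\dd\sigma\le C\,\Omega(h/C_1),\qquad\Omega(H/C_1)\ge cH .
\]
\end{lem}

\begin{proof}
A cell $\Delta$ is a lattice polytope, so $\max_\Delta z_F\ge1$ for every $F$.
Hence $\Delta\cap\{z_F\ge\varepsilon\}$ contains a copy of $\Delta$ scaled by
$1-\varepsilon$. Call $x$ \emph{good} if $z_F(x)\ge\varepsilon$ for all $F$. For
a small constant $\varepsilon$, good points fill at least half of each cell.

Let $x\in U_p^4$ be a good point in the interior of a cell. In the coordinates
at $p$, there is a lattice box in $U_p^3$ with sides at most $2$ which contains
a ball of radius $c$ about $x$. The oscillation of $f$ on the box is at least
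$c|\nabla f(x)|$. This shows that $H\le Ck$.

On the box, $f-C\sum_{F\ni p}z_F$ is nonincreasing in each coordinate. So its
oscillation is the drop between two opposite corners, and these are joined by
at most $2n$ unit edges. If $|\nabla f(x)|\ge h$, one such edge $[u,u+e]$, with
$e=e_{p,F}$, satisfies
\[
f(u)-f(u+e)\ge2c_1|\nabla f(x)|,\quad\text{and so}\quad
c_1|\nabla f(x)|\le\big(f(u)-f(u+e)-c_1h\big)_+ .
\]
We have $z_F(u)<T$, since otherwise $f(u-Te)\ge f(u)+2c_1hT>Ak$. Thus the edge
lies in the column, over a lattice point $y\in F$. The sum of
$(f(u)-f(u+e)-c_1h)_+$ over all edges above $y$ is at most
$V^p_{c_1h}(y)\le V_{F,c_1h/2}(y)$. Each edge serves a set of points $x$ of
bounded volume. As $\nabla f$ is constant on cells, we conclude that
\[
\int_{\{|\nabla f|\ge h\}}|\nabla f|\le C\,\Omega(c_1h/2).
\]
For $h=H$ the left side is at least $H/n!$. Also, by
Proposition \ref{prop:comp} (a),
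\[
\int_FV_{F,h}\dd\sigma\le\sum_{p\in F}\int_{F\cap U_p^2}V_h^p\dd\sigma
\le C\int_{\{|\nabla f|\ge ch\}}|\nabla f| .
\]
Both claims follow.
\end{proof}

\subsection{The decay estimate}

\begin{prop}\label{prop:decay}
For $h_0\le h\le H/7$ we have
\[
\Omega(7h)\le C\Big(\frac Hh\Big)^nH^{-1/2}\,\Omega\Big(\frac h{4C_1}\Big).
\]
\end{prop}

\begin{proof}
Fix a facet $F$ and put $\Lambda=H/h$. The function $d$ is
$C\Lambda$-Lipschitz on $F$, and $d\le Ck/h$. By Lemma \ref{lem:cells},
\[
\mathcal D:=\sum_{F\cap\Z^n}d+\int_Fd\dd\sigma\le\frac Ch\,
\Omega\Big(\frac h{4C_1}\Big).
\]
So it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{F\cap\Z^n}V_{7h}\le C\Lambda^{n-1}\sqrt H\,\mathcal D .
\end{equation}

\textbf{Step 1}. Reduction to an error term.

Take a partition of unity $\{\zeta_p\}$ on $K$, with $\zeta_p$ supported in
$U_p^4$ and $|\nabla\zeta_p|\le C/k$. If $p\notin F$, then $\zeta_p\chi=0$. For
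$p\in F$, define on the column
\[
\tilde\zeta_p(y+te)=\zeta_p(y),\qquad E_p=\zeta_p\chi-\tilde\zeta_p\chi^p,
\]
and extend by zero. Then $\chi=\sum_{p\in F}(\tilde\zeta_p\chi^p+E_p)$. Since
$\tilde\zeta_p$ is constant on lines parallel to $e$, \eqref{eq:gain} and
Proposition \ref{prop:comp} (a) give
\[
\sum_{p\in F}Q(\tilde\zeta_p\chi^p)\ge\frac14\sum_{F\cap\Z^n}V_{7h}.
\]
On the other hand, \eqref{eq:min} and Proposition \ref{prop:comp} give
\[
Q(\chi)\le\frac Ck\sum_{F\cap\Z^n}hd\,(d+1)\le C\mathcal D,
\]
because $hd\le Ck$ and $h\le H\le Ck$. Thus \eqref{eq:goal} will follow from
\begin{equation}\label{eq:QE}
|Q(E_p)|\le C\Lambda^{n-1}\sqrt H\,\mathcal D .
\end{equation}

We work in the coordinates at $p$, with the maximum norm. Since
$|\zeta_p-\tilde\zeta_p|\le Ct/k$, Proposition \ref{prop:comp} shows that
\begin{equation}\label{eq:Ep}
|E_p(y+te)|\le Cd(y),\qquad E_p(y+te)=0\ \text{ unless }y\in U_p^3
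\text{ and }t\le d(y).
\end{equation}
As $d\le Ck/h_0$, all cubes and balls used below meet the orthant only inside
the column. Let $I$ now denote multilinear interpolation on the unit lattice
cubes $\square$ of the orthant. Then
\[
Q(E_p)=\sum_u\big(1-2^{-\nu(u)}\big)E_p(u)+\sum_\square\int_\square(IE_p-E_p),
\]
where $\nu(u)$ is the number of vanishing coordinates of the lattice point $u$.

\textbf{Step 2}. Boundary points.

The points with $t=0$ contribute at most $C\mathcal D$. Consider another
coordinate hyperplane $\{y_i=0\}$, with coordinate vector $e_i$. Its points
contribute at most $C\sum_{y_i=0}d(y)(d(y)+1)$. By the Lipschitz bound,
$d(y+je_i)\ge d(y)/2$ for integers $0\le j\le cd(y)/\Lambda$. Hence
$d(y)^2\le C\Lambda\sum_jd(y+je_i)$. So the first sum is at most
$C\Lambda\mathcal D$ in absolute value.

\textbf{Step 3}. Shallow cubes.

Call a cube \emph{shallow} if $d\le\sqrt H$ on its projection to $F$, and
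\emph{deep} otherwise. By \eqref{eq:Ep}, the shallow cubes contribute at most
\[
C\sum_{F\cap\Z^n\cap\{d\le\sqrt H\}}d(d+1)+C\int_{F\cap\{d\le\sqrt H\}}d^2
\dd\sigma\le C\sqrt H\,\mathcal D .
\]

\textbf{Step 4}. Deep cubes.

Take a deep cube on which $E_p\not\equiv0$, and let $y$ maximize $d$ on its
projection. Then $d(y)>\sqrt H$, and the cube lies in $B(y,2d(y))$. By Vitali's
covering lemma, we can select disjoint balls $B_j=B(y_j,2d_j)$ of this kind,
with $d_j=d(y_j)$, such that the balls $3B_j$ cover all these cubes. Since
$d\ge d_j/2$ on $F\cap B(y_j,cd_j/\Lambda)$,
\begin{equation}\label{eq:vitali}
\sum_jd_j^n\le C\Lambda^{n-1}\int_Fd\dd\sigma .
\end{equation}
The cutoffs have gradient $O(1/k)$, and $|\chi|+|\chi^p|\le Ck$. Therefore
$I(\zeta_p\chi)-\zeta_pI\chi$ and
$I(\tilde\zeta_p\chi^p)-\tilde\zeta_pI\chi^p$ are bounded. It follows that
\[
|IE_p-E_p|\le2(If-f)+(I\eta-\eta)+(I\eta^p-\eta^p)+C .
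\]
The functions $f,\eta,\eta^p$ are convex and $CH$-Lipschitz on the column. By
Lemma \ref{lem:gap}, the integral of the right side over the part of $3B_j$ in
the orthant is at most
\[
CHd_j^{n-1}+Cd_j^n\le C\sqrt H\,d_j^n .
\]
By \eqref{eq:vitali}, the deep cubes contribute at most
$C\Lambda^{n-1}\sqrt H\,\mathcal D$. This proves \eqref{eq:QE}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniform}}
We first bound $H$, and we may assume that it exceeds a large constant. Put
$\kappa=28C_1$. Proposition \ref{prop:decay} gives
\[
\Omega(h)\le H^{-1/4}\,\Omega(h/\kappa)\qquad\text{for }
H^{1-\frac1{8n}}\le h\le H .
\]
Starting from $h=H/C_1$, we can apply this at least $c\log H$ times. By
Lemma \ref{lem:cells} and the bound $\Omega\le Ck^n$,
\[
1\le\Omega(H/C_1)\le Ck^nH^{-\frac c4\log H}.
\]
Hence $(\log H)^2\le C\log k$. So in all cases $\hat\psi_k-\psi$ is
$H'$-Lipschitz, with $H'=e^{C\sqrt{\log k}}$.

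Let $s=\sup_P|\hat\psi_k-\psi|$. Then $|\hat\psi_k-\psi|\ge s/2$ on a subset of
$P$ of volume at least $c\min(1,s/H')^n$. By \eqref{eq:hat},
$s^2\min(1,s/H')^n\le C/k$, and so
\[
s\le C\big(H'^{\,n}/k\big)^{\frac1{n+2}}\to0 .
\]
Thus $\max\hat\psi_k<A$ for large $k$. For any $\eta\in\cC(P)$, the function
$(1-\varepsilon)\hat\psi_k+\varepsilon\eta$ then satisfies the constraint when
$\varepsilon$ is small. Since $\Psi_k$ is convex, $\hat\psi_k$ minimizes it on
all of $\cC(P)$. By uniqueness $\hat\psi_k=\psi_k$, and both estimates are
proved. Finally, the $C^{0,\alpha}$ seminorm of $\psi_k-\psi$ is at most
$(2s)^{1-\alpha}H'^{\,\alpha}$, which tends to zero for $\alpha<1$.\qed

\appendix
\section{Lattice sums under monotone rearrangement}

\begin{lem}\label{lem:1D}
Let $N$ be a positive integer and let $h>0$. Let $\varphi$ be a convex piecewise
affine function on $[0,N]$, with $\varphi'\le2h$ and $\varphi(N-1)>\varphi(0)$.
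Let $\varphi^*$ be its nondecreasing rearrangement. Then
$\int_0^N(\varphi-\varphi^*)=0$ and
\[
\Sigma:=\sum_{j=0}^N\big(\varphi(j)-\varphi^*(j)\big)\ge\frac q4,\qquad
\text{where }q=\int_0^N(-\varphi'-6h)_+ .
\]
\end{lem}

\begin{proof}
Write $\{\varphi\le\lambda\}=[t_-(\lambda),t_+(\lambda)]$. By definition
$\{\varphi^*\le\lambda\}=[0,t_+-t_-]$, so the two integrals agree. As $t_+-t_-$
is concave in $\lambda$, the function $\varphi^*$ is convex. Let $d_0<N-1$ be
the last point where $\varphi=\varphi(0)$. Then $\varphi^*=\varphi$ on
$[d_0,N]$, so the slopes of $\varphi^*$ lie in $[0,2h]$. Also
$\varphi(0)-\varphi^*(0)=\varphi(0)-\min\varphi\ge q$.

\textbf{Case 1}: $q\ge h$. For a convex function, the trapezoid sum with unit
step exceeds the integral by an amount between $0$ and $\frac18$ of the total
increase of the slope. Hence
\[
\Sigma\ge\tfrac12\big(\varphi(0)-\varphi^*(0)\big)-\tfrac18\cdot2h
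\ge\tfrac12q-\tfrac14h\ge\tfrac14q .
\]

\textbf{Case 2}: $q<h$. Counting lattice points in sublevel sets, we have
\[
\Sigma=\int_{\min\varphi}^\infty
\Big(\lfloor t_+-t_-\rfloor+1-\#\big([t_-,t_+]\cap\Z\big)\Big)\dd\lambda .
\]
The integrand is nonnegative, so we may assume $q>0$. Put
$\varepsilon=q/(6h)<1$, and consider the levels
$\varphi(0)-q<\lambda<\varphi(0)$. On the initial interval where
$\varphi'\le-6h$, the function $\varphi$ drops by at least $q$. So these levels
have $0<t_-\le\varepsilon$. The integrand therefore equals $1$ unless
$t_+\in[j,j+\varepsilon)$ for an integer $0\le j\le d_0$.

The function $\bar\varphi(t)=\max\{\varphi(0)-q,\ \min_{s\ge t}\varphi(s)\}$ is
convex and nondecreasing, and $\bar\varphi(t_+(\lambda))=\lambda$ for these
levels. So the exceptional levels have measure at most
\[
\sum_{0\le j\le d_0}\big(\bar\varphi(j+\varepsilon)-\bar\varphi(j)\big)
\le\varepsilon\big(\bar\varphi(d_0+1)-\bar\varphi(0)\big)
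\le\varepsilon(q+2h)\le\frac q2 .
\]
Hence $\Sigma\ge q/2$.
\end{proof}

\begin{thebibliography}{GKZ94}
\bibitem[FL21]{FL} A. Freyer and E. Lucas, \emph{Interpolating between volume
and lattice point enumerator with successive minima}, arXiv:2105.13090.

\bibitem[GKZ94]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky,
\emph{Discriminants, Resultants, and Multidimensional Determinants},
Birkh\"auser, 1994.

\bibitem[JS25]{JS} J. Jackson and D. Swinarski, \emph{The worst destabilizing
1-parameter subgroup for toric rational curves with one unibranch
singularity}, arXiv:2502.00458.

\bibitem[LLS23]{LLS} A.-M. Li, Z. Lian and L. Sheng, \emph{Extremal metrics on
toric manifolds and homogeneous toric bundles}, preprint.

\bibitem[LSY26]{LSY} C. Li, L. Sheng and Y. Yao, \emph{K-unstable toric
varieties and secondary polytopes}, arXiv:2610.05179.

\bibitem[LY24]{LY} K. L. Lee and N. Yotsutani, \emph{Asymptotic Chow stability
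of uniformly K-stable toric varieties}, arXiv:2405.06883.

\bibitem[MS25]{MS} L. Ma and I. Smirnov, \emph{Lech--Mumford constant and
stability of local rings}, arXiv:2508.19893.

\bibitem[Mum77]{Mu} D. Mumford, \emph{Stability of projective varieties},
Enseign. Math. (2) \textbf{23} (1977), 39--110.

\bibitem[Sz\'e08]{Sz} G. Sz\'ekelyhidi, \emph{Optimal test-configurations for
toric varieties}, J. Differential Geom. \textbf{80} (2008), 501--523.

\bibitem[Yao25]{Yao} Y. Yao, \emph{The maximal destabilizers for Chow and
K-stability}, arXiv:2511.16401.

\bibitem[Yot26]{Yo} N. Yotsutani, \emph{Quantized semistable decompositions and
external-boundary localization via secondary polytopes}, arXiv:2612.36819.
\end{thebibliography}
\end{document}
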